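\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\title{Linear extensions of forests and the pre-Lie algebra of an endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\par\medskip}

\newcommand{\shuffle}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\h}{\mathcal{H}}

\begin{document}

\maketitle

ABSTRACT. A theorem of Foissy turns the shuffle Hopf algebra of a vector space $V$ into a
Com-Pre-Lie Hopf algebra $T(V,f)$, for every endomorphism $f$ of $V$. We give a short proof,
which needs no induction: summing over linear extensions sends the grafting of rooted forests
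to the pre-Lie product, and each axiom then comes down to asking where one vertex lies.
The formula for the enveloping algebra is obtained in the same way. Finally, we reprove that
the generic $T(V,f)$ contains a free pre-Lie algebra, by deleting the root of a smallest
tree. \\

AMS CLASSIFICATION. 16T05, 17D25, 05C05.

\tableofcontents

\section*{Introduction}

The feedback of Fliess operators is governed by a group of noncommutative formal series
\cite{Gray}, whose Lie algebra comes from a pre-Lie product on words in two letters
\cite{FoissyFliess}. In \cite{Foissy}, Foissy extends this product to the shuffle Hopf algebra
$(T(V),\shuffle,\Delta)$ of any vector space $V$ with an endomorphism $f$. His main theorem
\cite[Theorem 2]{Foissy} says that the resulting product $\bullet$ has four properties:
\begin{enumerate}
\item Its right multiplications are derivations of the shuffle product $\shuffle$.
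\item They are also derivations of the half-shuffle product $\prec$.
\item It satisfies the right pre-Lie identity.
\item It is compatible with the deconcatenation coproduct $\Delta$.
\end{enumerate}
We know of two proofs. The original one expands each identity on words, with separate
inductions for points 1, 3 and 4. A later one \cite[Section 2]{FoissyCofree} gets points 1, 3
and 4 from a description of all Com-Pre-Lie bialgebra structures on $T(V)$; it computes the
coproduct of the defect of the pre-Lie identity, and shows by nested inductions that this
defect is primitive.\\

The purpose of this note is to remove these computations. We write a word as the unique linear
extension of a ladder, and we keep a sum of shuffles in the form of the forest whose linear
extensions it lists. The product $\bullet$ becomes the following operation: choose a vertex $s$,
apply $f$ to its decoration, and graft on it (lemma \ref{dictionary}). Each of the four
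properties is then proved by splitting one sum in two, according to the position of a grafting
vertex (theorem \ref{main}). Grafting several forests gives the enveloping algebra
(corollary \ref{env}).

The longest proof of \cite{Foissy} is that of a second theorem: for a generic $f$, the free
pre-Lie algebra, and even the algebra of rooted forests, embeds in $T(V,f)$
\cite[Section 2.5]{Foissy}. That proof introduces admissible biwords, their unique
factorization and a total order, and finds in four steps the leading biword of every forest.
We replace it by the computation of one coefficient (theorem \ref{inj}).\\

The tools are classical. The sum over linear extensions is \'Ecalle's arborification
\cite{Ecalle}, which is known to be a Hopf algebra morphism \cite{Fauvet,Unterberger}.
Our argument for point 3 is the usual one for the grafting of trees \cite{Chapoton}.
Com-Pre-Lie bialgebras of partitioned trees and of forests are built in \cite{FoissyCofree}.
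Closest to this note is \cite[Section 2.4]{Foissy}, where the image of a tree in the generic
$T(V,f)$ is expressed by linear extensions, as a consequence of the main theorem and of the
formula for the enveloping algebra. Our observation is that, if $f$ is made part of the
grafting, the link with linear extensions can be seen first, and both results follow from it.\\

There are two sections. The first proves the main theorem and the formula for the enveloping
algebra. The second is devoted to the generic case. No result of \cite{Foissy} or
\cite{FoissyCofree} is used.\\

{\bf Notation.} Vector spaces are over a field $\K$. It is arbitrary in section \ref{s1}, and
of characteristic zero, as in \cite{Foissy}, in section \ref{s2}.

\section{The Com-Pre-Lie Hopf algebra $T(V,f)$}\label{s1}

{\bf Notations.} Let $V$ be a vector space and $f$ an endomorphism of $V$.
\begin{enumerate}
\item $T(V)=\bigoplus_{n\geq 0}V^{\otimes n}$ is spanned by words, and $\emptyset$ is the empty
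word. The shuffle $u\shuffle v$ of two words is the sum of all their interleavings. The
coproduct $\Delta(u)=u^{(1)}\otimes u^{(2)}$ is the sum of all the cuts of $u$ into a prefix
and a suffix, possibly empty.
\item The half-shuffle is given by $xu\prec v=x(u\shuffle v)$ for $x\in V$ and $u,v\in T(V)$,
and by $\emptyset\prec v=0$ for a nonempty word $v$.
\end{enumerate}

\begin{defi}
{\rm \cite{Foissy,FoissyExamples}.} The bilinear product $\bullet$ on $T(V)$ is given, for
$n\geq 0$, $x_1,\ldots,x_n\in V$ and $w\in T(V)$, by:
\begin{equation}\label{product}
x_1\ldots x_n\bullet w=\sum_{i=1}^n x_1\ldots x_{i-1}f(x_i)(x_{i+1}\ldots x_n\shuffle w).
\end{equation}
\end{defi}

Setting apart the term $i=1$, we find the rules $\emptyset\bullet w=0$ and
$xu\bullet w=x(u\bullet w)+f(x)(u\shuffle w)$, which define $\bullet$ in \cite{Foissy}.

\subsection{From forests to words}

In this section, a \emph{forest} is a finite rooted forest, possibly empty, whose vertices are
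decorated by elements of $V$. We write $s\in F$ if $s$ is a vertex of $F$. A set of vertices of
$F$ is regarded as a forest, with the edges and decorations it has in $F$.

\begin{defi} Let $F$ and $G$ be forests.
\begin{enumerate}
\item A \emph{linear extension} of $F$ is an ordering of its vertices in which each vertex
precedes its children. Reading the decorations in this order gives a word. The sum of these
words, over all linear extensions, is denoted by $L(F)$. For the empty forest, it is
$\emptyset$.
\item $FG$ is the disjoint union of $F$ and $G$. To \emph{graft} $G$ on $s\in F$ is to make all
the roots of $G$ children of $s$ in $FG$.
\begin{enumerate}
\item If $F$ is a tree, $F\prec G$ is obtained by grafting $G$ on the root of $F$.
\item $F\bullet_s G$ is obtained by grafting $G$ on $s$ and applying $f$ to the decoration of
$s$. The map $f$ is applied once, whatever $G$ is, even if it is empty.
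\end{enumerate}
\item A \emph{trunk} of $F$ is a set $I$ of vertices which contains the parent of each of its
non-root elements. We write $I\trianglelefteq F$.
\end{enumerate}
\end{defi}

{\bf Examples.}\begin{enumerate}
\item Every word $x_1\ldots x_n$ is equal to $L(F)$, where $F$ is the \emph{ladder} (the chain)
decorated by $x_1,\ldots,x_n$ from the root to the leaf.
\item Let $F$ and $G$ be the ladders of $x_1x_2$ and of $y$. Then $L(F\bullet_s G)$ is
$f(x_1)x_2y+f(x_1)yx_2$ if $s$ is the root, and $x_1f(x_2)y$ if $s$ is the leaf. The sum is
$x_1x_2\bullet y$.
\end{enumerate}

\begin{lemma}\label{dictionary} Let $F$ and $G$ be forests.
\begin{enumerate}
\item $L(F)\shuffle L(G)=L(FG)$.
\item $L(F)\prec L(G)=L(F\prec G)$ if $F$ is a tree.
\item $L(F)\bullet L(G)=\sum_{s\in F}L(F\bullet_s G)$.
\item $\Delta(L(F))=\sum_{I\trianglelefteq F}L(I)\otimes L(F\setminus I)$.
\end{enumerate}
\end{lemma}

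\begin{proof} 1. The linear extensions of $FG$ are the interleavings of a linear extension of
$F$ with one of $G$.

2 and 3. Grafting $G$ on $s$ keeps exactly the interleavings in which $s$ precedes all the
vertices of $G$. Fix linear extensions of $F$ and $G$, with words $x_1\ldots x_n$ and $w$.
If $s$ is in position $i$, the words which are kept add up to:
$$x_1\ldots x_i(x_{i+1}\ldots x_n\shuffle w).$$
For the root of a tree, $i=1$, which gives point 2. Replacing $x_i$ by $f(x_i)$ and summing over
$s$, that is over $i$, we get (\ref{product}), which gives point 3.

4. A linear extension of $F$ cut in two is the same thing as a trunk $I$, a linear extension
of $I$ and a linear extension of $F\setminus I$. \end{proof}

\subsection{The four identities}

\begin{theo}\label{main} For all words $a,b,c$:
\begin{enumerate}
\item $(a\shuffle b)\bullet c=(a\bullet c)\shuffle b+a\shuffle(b\bullet c)$.
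\item $(a\prec b)\bullet c=(a\bullet c)\prec b+a\prec(b\bullet c)$, if
$(a,b)\neq(\emptyset,\emptyset)$.
\item $(a\bullet b)\bullet c-a\bullet(b\bullet c)=(a\bullet c)\bullet b-a\bullet(c\bullet b)$.
\item $\Delta(a\bullet b)=a^{(1)}\otimes (a^{(2)}\bullet b)
+(a^{(1)}\bullet b^{(1)})\otimes (a^{(2)}\shuffle b^{(2)})$.
\end{enumerate}
By linearity, points 1, 3 and 4 hold on all of $T(V)$: in other words,
$T(V,f)=(T(V),\shuffle,\bullet,\Delta)$ is a Com-Pre-Lie Hopf algebra.
\end{theo}

\begin{proof} Let $F,G,H$ be the ladders of $a,b,c$. We translate all the operations with
lemma \ref{dictionary}.\\

1. The left side is the sum of the $L((FG)\bullet_s H)$, where $s$ lies in $F$ or in $G$.
So it is:
$$\sum_{s\in F}L((F\bullet_s H)G)+\sum_{s\in G}L(F(G\bullet_s H))
=(a\bullet c)\shuffle b+a\shuffle(b\bullet c).$$

2. If $a=\emptyset$, the three terms vanish. Otherwise $F$ is a tree and, in the same way, the
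left side is:
$$\sum_{s\in F}L((F\bullet_s H)\prec G)+\sum_{s\in G}L(F\prec(G\bullet_s H))
=(a\bullet c)\prec b+a\prec(b\bullet c).$$

3. The product $(a\bullet b)\bullet c$ is the sum of the $L((F\bullet_s G)\bullet_r H)$, where
$s\in F$ and $r$ lies in $F$ or in $G$. If $r\in G$, this forest is $F\bullet_s(G\bullet_r H)$,
and these terms add up to $a\bullet(b\bullet c)$. Hence:
$$(a\bullet b)\bullet c-a\bullet(b\bullet c)=\sum_{r,s\in F}L((F\bullet_s G)\bullet_r H).$$
This is symmetric in $b$ and $c$, because $(F\bullet_s G)\bullet_r H=(F\bullet_r H)\bullet_s G$:
on both sides the same edges are added, and $f$ is applied at $r$ and at $s$ (so twice if
$r=s$).\\

4. The left side is a sum over $s\in F$ and over the trunks of $F\bullet_s G$. A trunk which
does not contain $s$ does not meet $G$: it is any trunk $I$ of $F$ with $s\notin I$. A trunk
which contains $s$ is the union of any trunk $I$ of $F$ with $s\in I$ and of any trunk $J$ of
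$G$. Hence:
\begin{align*}
\Delta(a\bullet b)&=\sum_{I\trianglelefteq F}\ \sum_{s\in F\setminus I}
L(I)\otimes L((F\setminus I)\bullet_s G)\\
&\quad+\sum_{I\trianglelefteq F,\ J\trianglelefteq G}\ \sum_{s\in I}
L(I\bullet_s J)\otimes L((F\setminus I)(G\setminus J)).
\end{align*}
The first line is $a^{(1)}\otimes(a^{(2)}\bullet b)$ and the second is
$(a^{(1)}\bullet b^{(1)})\otimes(a^{(2)}\shuffle b^{(2)})$. \end{proof}

{\bf Remark.} Functoriality can be read on (\ref{product}): a linear map $g:V\longrightarrow V'$
such that $g\circ f=f'\circ g$, applied letter by letter, is a morphism from $T(V,f)$ to
$T(V',f')$.

\subsection{Application to the enveloping algebra}

Oudom and Guin \cite{Oudom} realize the enveloping algebra of a pre-Lie algebra on its
symmetric algebra, whose product we denote by $\times$. The associative product is expressed
through the operations defined by $a\bullet 1=a$ and:
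\begin{align}\label{OG}
a\bullet(w_1\times\ldots\times w_k)&=(a\bullet(w_1\times\ldots\times w_{k-1}))\bullet w_k\\
\nonumber&\quad-\sum_{i=1}^{k-1}
a\bullet(w_1\times\ldots\times(w_i\bullet w_k)\times\ldots\times w_{k-1}).
\end{align}
For $T(V,f)$, they are computed in \cite[Section 1.4]{Foissy}; the result is point 2 below.
If $I\subseteq\{1,\ldots,k\}$, we write $w_I$ and $w_I^{\shuffle}$ for the products of the
$w_i$, $i\in I$, for $\times$ and for $\shuffle$.

\begin{cor}\label{env}\begin{enumerate}
\item For all forests $F,G_1,\ldots,G_k$:
$$L(F)\bullet(L(G_1)\times\ldots\times L(G_k))
=\sum_{s_1,\ldots,s_k\in F}L((\ldots(F\bullet_{s_1}G_1)\ldots)\bullet_{s_k}G_k).$$
\item Let $x\in V$ and $w,w_1,\ldots,w_k\in T(V)$. Then
$\emptyset\bullet(w_1\times\ldots\times w_k)=0$ if $k\geq 1$, and:
$$xw\bullet(w_1\times\ldots\times w_k)
=\sum_{I\sqcup J=\{1,\ldots,k\}}f^{|J|}(x)\left((w\bullet w_I)\shuffle w_J^{\shuffle}\right).$$
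\end{enumerate}\end{cor}

\begin{proof} 1. This is clear for $k=0$. Assume it for $k-1$. By lemma \ref{dictionary}, the
first term of (\ref{OG}) grafts $G_1,\ldots,G_{k-1}$ on $F$, then $G_k$ on any vertex of the
result. The $i$-th subtracted term removes the cases where this vertex lies in $G_i$. The cases
where it lies in $F$ remain.

2. We may assume that $w,w_1,\ldots,w_k$ are words, and apply point 1 to ladders. If $F$ is
empty and $k\geq 1$, the sum is empty. If $F$ is the ladder of $xw$, group the terms according
to the set $J$ of indices $j$ such that $s_j$ is the root. The root is read first, and is
decorated by $f^{|J|}(x)$. Deleting it leaves the disjoint union of the $G_j$, $j\in J$, and of
the ladder of $w$, on which the other $G_i$ are grafted. \end{proof}

\section{Freeness in the generic case}\label{s2}

{\bf Notations.} From now on, $\K$ has characteristic zero. Let $\D$ be a set.
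\begin{enumerate}
\item $V_\D$ is the vector space with basis the biletters $\binom{k}{d}$, $k\geq 0$, $d\in\D$,
and $f_\D\binom{k}{d}=\binom{k+1}{d}$.
\item $\h_\D$ is the vector space with basis the isomorphism classes of rooted forests
decorated by $\D$. It is an algebra for the disjoint union, graded by the number of vertices.
The \emph{fertility} of a vertex is the number of its children.
\item $Prelie(\D)\subseteq\h_\D$ is spanned by the trees. The product $t\bullet t'$ is the sum
of the graftings of $t'$ on the vertices of $t$, the decorations being unchanged. By
\cite[Corollary 1.10]{Chapoton}, this is the free pre-Lie algebra on the trees with one vertex.
We need this fact only to deduce corollary \ref{free}.
\end{enumerate}

\subsection{The morphism $\Phi$}

\begin{defi}
Let $F$ be a forest decorated by $\D$. We obtain $F^\sharp$ by replacing the decoration $d$ of
each vertex by $\binom{k}{d}$, where $k$ is the fertility of this vertex. The linear map
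$\Phi:\h_\D\longrightarrow T(V_\D,f_\D)$ is given by $\Phi(F)=L(F^\sharp)$.
\end{defi}

\begin{prop}\label{morphism}
For all forests $F,G$ and all trees $t,t'$, $\Phi(FG)=\Phi(F)\shuffle\Phi(G)$ and
$\Phi(t\bullet t')=\Phi(t)\bullet\Phi(t')$.
\end{prop}

\begin{proof} We have $(FG)^\sharp=F^\sharp G^\sharp$. Grafting $t'$ on $s\in t$ adds $1$ to
the fertility of $s$ and changes no other fertility, so $\sharp$ sends the resulting tree to
$t^\sharp\bullet_s (t')^\sharp$. We conclude with lemma \ref{dictionary}. \end{proof}

As $\Phi$ sends the single vertex decorated by $d$ to $\binom{0}{d}$, it is the restriction to
$\h_\D$ of the morphism $\Phi_{CPL}$ of \cite{Foissy}, and its restriction to $Prelie(\D)$ is
the morphism $\Phi_{PL}$.

\subsection{Injectivity of $\Phi$}

We use a standard device, which is to lower the degree of a minimal relation by deleting a
first letter. Our letter comes from the root of a smallest tree, as does the first letter of
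the leading biword of a forest in \cite{Foissy}; the rest of that biword is not needed.

\begin{theo}\label{inj}
The map $\Phi:\h_\D\longrightarrow T(V_\D,f_\D)$ is injective.
\end{theo}

\begin{proof} Suppose it is not. As $\Phi$ is homogeneous, its kernel contains a nonzero
homogeneous element $P=\sum p_FF$ of minimal degree. This degree is positive, since the empty
forest is sent to $\emptyset$. Among all the trees (connected components) of all the forests
$F$ with $p_F\neq 0$, choose a tree $t$ with the fewest vertices, and choose $G$ such that
$p_{tG}\neq 0$. Let $d$ be the decoration of the root of $t$, and let $t_1,\ldots,t_k$,
$k\geq 0$, be the trees left by deleting this root.

Define a linear endomorphism of $\h_\D$ by $\partial F=\sum_r F\setminus\{r\}$, where $r$ runs
over the roots of $F$ of fertility $k$ and decoration $d$. A linear extension of $F$ is a root
$r$ followed by a linear extension of $F\setminus\{r\}$, and deleting a root changes no other
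fertility. So the part of $\Phi(F)$ which begins with $\binom{k}{d}$ is
$\binom{k}{d}\Phi(\partial F)$. Hence $\Phi(\partial P)=0$ and, by minimality of the degree,
$\partial P=0$.

Let us compute the coefficient of $t_1\ldots t_kG$ in $\partial P$. Suppose that $p_F\neq 0$
and that a term $F\setminus\{r\}$ of $\partial F$ is equal to $t_1\ldots t_kG$. The $k$ trees
$t_i$ are smaller than $t$, so none of them is a tree of $F$: they are the $k$ trees created by
the deletion of $r$. Therefore $r$ is the root of a copy of $t$, and $F=tG$. The coefficient is
thus $m\,p_{tG}$, where $m\geq 1$ is the number of copies of $t$ in $tG$. It is nonzero, which
contradicts $\partial P=0$. \end{proof}

\begin{cor}\label{free}
The biletters $\binom{0}{d}$, $d\in\D$, freely generate a pre-Lie subalgebra of $T(V_\D,f_\D)$.
\end{cor}

\begin{proof} By proposition \ref{morphism} and theorem \ref{inj}, $\Phi$ is an injective
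pre-Lie morphism on $Prelie(\D)$, and it sends the free generators to these biletters.
\end{proof}

{\bf Remark.} The characteristic is used only to ensure that $m\neq 0$ in $\K$, and this
hypothesis cannot be removed. Indeed, the image of a root carrying $p$ leaves with the same
decoration is $p!$ times a word.

\end{document}
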